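# Statistical Theory of Anisotropic Magnetohydrodynamic Turbulence: Exact Results at Arbitrary Cross Helicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theories of magnetohydrodynamic (MHD) turbulence disagree on how the Elsässer spectra depend on the two energy fluxes. We treat this question without closure in reduced MHD, which describes turbulence in a strong mean magnetic field. We prove that every ergodic steady cascade is a stretched copy of a unique steady state with equal and uniform fluxes, which we call its core. When the fluxes are uniform, or the core is mixing, this fixes the dependence of spectra, energy transfers and structure functions on cross helicity. The spectrum contains a new correction, given by the half-order moment of the flux along Alfvén characteristics. The correction can take any admissible value, and it also occurs in the full three-dimensional viscous MHD equations. The spectral index of the core is not determined here.

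## I. Introduction

Turbulent plasmas usually carry more Alfvén-wave energy in one direction than in the other, the solar wind being the best-known example. This imbalance is measured by the normalized cross helicity $\sigma_c=(E^+-E^-)/(E^++E^-)$, where $E^\pm$ are the energies of the Elsässer fields $\mathbf z^\pm=\mathbf u\pm\mathbf b$. Each energy cascades with its own flux $\Pi^\pm$. The Kolmogorov-like phenomenology of Marsch [1] predicts

$$E^\pm(k)=K^\pm(\Pi^\pm)^{4/3}(\Pi^\mp)^{-2/3}k^{-5/3}. \tag{1}$$

Verma [2] showed that Eq. (1) is a consistent solution of one-loop renormalization-group equations. He computed the constants, fluxes and renormalized viscosities of isotropic turbulence in two limits, $\sigma_c=0$ and $\sigma_c\to1$. His review leaves the physics at large cross helicity unresolved, and lists the anisotropic case as an open problem.

Several anisotropic theories have appeared since then. Lithwick, Goldreich and Sridhar [3] argued that $E^+/E^-\sim(\Pi^+/\Pi^-)^2$, whereas Perez and Boldyrev [4] obtained $E^+/E^-\sim\Pi^+/\Pi^-$. Beresnyak and Lazarian [5] proposed a nonlocal cascade. Chandran [6], like Grappin et al. [7], found unequal indices, with the spectra meeting at the dissipation scale ("pinning"). All these results rest on phenomenology or closure; see Schekochihin [8] for a review. Recent imbalanced simulations [9] favour Kolmogorov scaling, but they have no mean field.

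*In this paper we derive the dependence on cross helicity from the equations of motion.* Our central formula is

$$\boxed{E^\pm(k)=\frac{(\mu^\mp)^{2/3}}{(\mu^\pm)^{1/3}}\,\frac{(\Pi^\pm)^{4/3}}{(\Pi^\mp)^{2/3}}\,E_0^\pm(k),\qquad \mu^\pm=\frac{\langle\epsilon^\pm\rangle}{\langle\sqrt{\epsilon^\pm}\rangle^2}.} \tag{2}$$

Here $\epsilon^\pm$ is the flux averaged along one Alfvén characteristic, and $E_0^\pm$ are the spectra of a steady state with unit fluxes, the *core*. We establish the following:

1. Every ergodic steady cascade has a unique core.
2. Equation (2) holds at every wavenumber if $\epsilon^\pm$ are constants or if the core is mixing.
3. Every core can be combined with every pair $\mu^\pm\ge1$.
4. The same $\mu^\pm$ factors occur in three-dimensional MHD with ordinary viscosity and resistivity.

We do not derive the exponent $5/3$. Also, the core inherits a transformed forcing and dissipation. To identify its inertial range with that of any other balanced flow is Kolmogorov's universality hypothesis, which is not proved here and is not used in items 1–4.

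Our tool is a symmetry of reduced MHD, for which we claim no priority. The point symmetries of these equations were studied by Koutsomitopoulos et al. [10], and boosts along the field are familiar in force-free electrodynamics [11]. Beresnyak [12] used the rescaling that acts equally on $\mathbf z^+$ and $\mathbf z^-$. Nazarenko [13] showed that Alfvén waves can be enslaved by a two-dimensional flow, which anticipates item 4 for such flows. To our knowledge, the reduction to a core and the half-moment law (2) are new.

Section II contains the equations and their symmetry, and Section III the fluxes along characteristics. The core is constructed in Section IV. In Section V we compute spectra and transfers and compare them with earlier theories. Section VI treats finite viscosity and the full MHD equations, and Section VII concludes.

## II. Reduced MHD: Definitions and Governing Equations

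### A. Equations along Alfvén rays

We use nondimensional variables. For a strong mean field $B_0$ along $x_\parallel$, the perpendicular fluctuations obey [14]

$$(\partial_t\mp B_0\partial_\parallel)\mathbf z^\pm=-\mathbf N(\mathbf z^\mp,\mathbf z^\pm)+\mathbf F^\pm,\qquad \nabla_\perp\cdot\mathbf z^\pm=0. \tag{3}$$

Here $\mathbf N(\mathbf a,\mathbf b)$ is the solenoidal part of $\mathbf a\cdot\nabla_\perp\mathbf b$, and $\mathbf F^\pm$ contains all forcing and dissipation.

The perpendicular domain is a periodic square of side $2\pi$, with area-averaged scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Wavevectors $\mathbf k$ are perpendicular, and $E^\pm(k)$ is the shell sum of $\langle|\mathbf z^\pm(\mathbf k)|^2\rangle/2$.

In the coordinates $s^\pm=(t\pm x_\parallel/B_0)/2$, Eq. (3) becomes

$$\frac{\partial\mathbf z^\pm}{\partial s^\mp}=-\mathbf N(\mathbf z^\mp,\mathbf z^\pm)+\mathbf F^\pm. \tag{4}$$

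We call a line $s^\pm=\text{const}$ a $\pm$ *ray*. It is the path of one perpendicular plane of the $\mathbf z^\pm$ wave.

### B. Stretching of the rays

Take positive functions $m^+(s^+)$ and $m^-(s^-)$, and set

$$\tau^\pm=\int_0^{s^\pm}m^\pm(s)\,ds,\qquad \mathbf z^\pm=m^\pm\,\mathbf z_0^\pm(\tau^+,\tau^-),\qquad \mathbf F^\pm=m^+m^-\,\mathbf F_0^\pm(\tau^+,\tau^-). \tag{5}$$

Since $m^\pm$ does not depend on $s^\mp$, every term of Eq. (4) acquires the factor $m^+m^-$. Hence $(\mathbf z,\mathbf F)$ solves Eq. (4) if and only if $(\mathbf z_0,\mathbf F_0)$ does. For the equation integrated along rays, this is just the substitution $d\tau^\mp=m^\mp ds^\mp$, so $m^\pm$ need only be locally integrable.

The perpendicular coordinates are untouched. A wavenumber band free of forcing and dissipation therefore stays free of them. For constants with $m^+m^-=1$, Eq. (5) is a Lorentz boost with $B_0$ in place of the speed of light.

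### C. Steady states

A *steady state* is a random solution of Eq. (4) that is stationary in $t$ and homogeneous in $x_\parallel$. More precisely, the shifts $\theta_s$ of the $(s^+,s^-)$ plane act measurably on a standard probability space and preserve its measure $P$. The fields at $s$ are the fields at the origin composed with $\theta_s$.

We take this action to be ergodic; a general state is a mixture of ergodic ones. We require $\|\mathbf z^\pm\|<\infty$, and that each Fourier mode satisfy Eq. (4) integrated along rays. No perpendicular smoothness is assumed, so zero-viscosity limits are included.

A $\pm$ *ray variable* is a random variable that is constant along $\pm$ rays, so that as a field it depends only on $s^\pm$. We write $\langle X\rangle_\pm$ for the average of $X$ along an infinite $\pm$ ray. By Birkhoff's theorem, this is the conditional expectation of $X$ given the $\pm$ ray variables. We assume that

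$$\langle\|\mathbf z^\pm\|^2\|\mathbf z^\mp\|\rangle_\pm<\infty\quad\text{almost surely}, \tag{6}$$

which holds whenever third moments are finite.

A state is *mirror symmetric* if its law is unchanged by the combined operation $x_\parallel\to-x_\parallel$, $\mathbf z^+\leftrightarrow\mathbf z^-$.

## III. Energy Fluxes along Alfvén Rays

Fix a wavenumber $k_0$, and let $<$ and $>$ denote the parts of a field with $|\mathbf k|\le k_0$ and $|\mathbf k|>k_0$. Summing the mode-to-mode transfers of Dar et al. [15] gives the flux from $\mathbf b^<$ to $\mathbf c^>$ with mediator $\mathbf a$:

$$\Phi(\mathbf c|\mathbf b|\mathbf a)=-(\mathbf c^>,\mathbf a\cdot\nabla_\perp\mathbf b^<),\qquad |\Phi|\le C_{k_0}\|\mathbf a\|\|\mathbf b\|\|\mathbf c\|. \tag{7}$$

The flux of $\mathbf z^\pm$ in one plane is $\pi^\pm(k_0)=\Phi(\mathbf z^\pm|\mathbf z^\pm|\mathbf z^\mp)$. We define the *ray flux* by

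$$\epsilon^\pm(k_0)=\langle\pi^\pm(k_0)\rangle_\pm. \tag{8}$$

It exists by Eqs. (6) and (7), and it may vary from ray to ray.

**Result 1.** *(a) If $\mathbf F^\pm(\mathbf k)=0$ for $k_1<|\mathbf k|\le k_2$, then $\epsilon^\pm(k_0)$ is independent of $k_0\in[k_1,k_2]$. (b) The $+$ ray variables are statistically independent of the $-$ ray variables.*

1. Let $e$ be the energy of $\mathbf z^\pm$ in the band $k_1<|\mathbf k|\le k_0$ in one plane. Equation (4) gives $\partial e/\partial s^\mp=\pi^\pm(k_1)-\pi^\pm(k_0)$. Average this over a ray segment of length $S$. The left side tends to zero in probability, because $e$ is finite and stationary. The right side tends to $\epsilon^\pm(k_1)-\epsilon^\pm(k_0)$. This proves (a).

2. Let $X^\pm$ be bounded $\pm$ ray variables. The shifts commute, so $\langle X^-\rangle_+$ is invariant under all of them. By ergodicity it equals $\langle X^-\rangle$. Therefore $\langle X^+X^-\rangle=\langle X^+\langle X^-\rangle_+\rangle=\langle X^+\rangle\langle X^-\rangle$, which proves (b).

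Thus the constancy of flux in the inertial range holds on each ray separately.

We call a steady state a *cascade* if, at the chosen $k_0$, we have $\epsilon^\pm>0$ almost surely and $\Pi^\pm=\langle\epsilon^\pm\rangle<\infty$. The numbers $\mu^\pm$ of Eq. (2) then satisfy $\mu^\pm\ge1$, with equality exactly when $\epsilon^\pm$ is constant. In particular, $\mu^\pm=1$ if the autocovariance of $\pi^\pm$ decays along $\pm$ rays.

## IV. Reduction to Balanced Turbulence

### A. Construction of the core

**Result 2.** *For every cascade there is exactly one pair of positive, integrable ray variables $m^\pm$ for which Eq. (5), with the measure*

$$dP_0=\frac{m^+m^-}{a^+a^-}\,dP,\qquad a^\pm=\langle m^\pm\rangle, \tag{9}$$

*gives a steady state with $\epsilon_0^+=\epsilon_0^-=1$. This pair is*

$$m^\pm=\left(\frac{\epsilon^\pm}{a^\mp}\right)^{1/2},\qquad a^\pm=\left(\frac{\Pi^\pm}{\mu^\pm}\right)^{2/3}\left(\frac{\Pi^\mp}{\mu^\mp}\right)^{-1/3}. \tag{10}$$

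We call this state the core and denote its averages by $\langle\cdot\rangle_0$. The stretching depends on the flow itself, so stationarity of the core has to be proved. We adapt the classical time change of a flow [16] to two parameters. Steps 1–3 hold for any positive, integrable ray variables $m^\pm$.

1. *New shifts.* By Result 1(b), $\langle m^\pm\rangle_\mp=a^\pm$. Outside an invariant null set, $\tau^\pm(s^\pm)$ is therefore an increasing bijection of the line, with $\tau^\pm(S)/S\to a^\pm$. Define the new shift by $(h^+,h^-)$ to be $\theta_s$, where $\tau^\pm(s^\pm)=h^\pm$.

   The new shifts form an action of the plane, because the integrals in Eq. (5) are additive and $m^\pm$ is unaffected by shifts of $s^\mp$. Their orbits in each ray direction are the old ones. Since $P_0$ and $P$ have the same null sets, the ray variables and ergodicity are unchanged.

2. *Stationarity.* By Result 1(b), $P_0$ has total mass one. Let $T_h$ be the new shift in $\tau^+$. The measure $m^-P$ is invariant under shifts of $s^+$. Hence, for bounded $G$,
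$$\langle m^+m^-G\rangle=\frac1S\Big\langle m^-\int_0^S(m^+G)\circ\theta_{(s,0)}\,ds\Big\rangle=\frac1S\Big\langle m^-\int_0^{\tau^+(S)}G\circ T_\tau\,d\tau\Big\rangle .$$
Replacing $G$ by $G\circ T_h$ changes the last expression by at most $2a^-|h|\sup|G|/S$. Letting $S\to\infty$ shows that $T_h$ preserves $P_0$. The other direction is treated in the same way.

3. *Ray averages.* The substitution $d\tau^\mp=m^\mp ds^\mp$ gives the new ray average
$$\langle X\rangle_{0,\pm}=\langle m^\mp X\rangle_\pm/a^\mp .$$
The flux in one plane transforms as $\pi_0^\pm=\pi^\pm/[(m^\pm)^2m^\mp]$. Therefore
$$\epsilon_0^\pm=\frac{\epsilon^\pm}{(m^\pm)^2a^\mp}. \tag{11}$$
The quantity in Eq. (6) transforms by the same factor and stays finite. Together with Section II B, this shows that $(\mathbf z_0,P_0)$ is a steady state.

4. *Normalization.* By Eq. (11), $\epsilon_0^\pm=1$ if and only if $m^\pm=(\epsilon^\pm/a^\mp)^{1/2}$. Consistency with $a^\pm=\langle m^\pm\rangle$ requires
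$$a^+\sqrt{a^-}=\langle\sqrt{\epsilon^+}\rangle,\qquad a^-\sqrt{a^+}=\langle\sqrt{\epsilon^-}\rangle.$$
This is a nonsingular linear system for $\ln a^\pm$. Its solution is Eq. (10), which completes the proof.

Now let $G$ be a functional of the fields in one plane, homogeneous of degree $p$ in $\mathbf z^+$ and $q$ in $\mathbf z^-$. Spectra, transfers and perpendicular structure functions are of this kind. Whenever the averages exist, Eqs. (5) and (9) give

$$\langle G(\mathbf z)\rangle=a^+a^-\big\langle(m^+)^{p-1}(m^-)^{q-1}G(\mathbf z_0)\big\rangle_0 . \tag{12}$$

Suppose that $\epsilon^\pm$ lie between two positive constants. Then each absolute perpendicular structure function is bounded above and below by that of the core, with scale-independent factors. *In this case the cascade and its core have the same scaling exponents, at every order.*

### B. Factorization of the statistics

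We call the core *mixing* if bounded functionals of the field $\mathbf z_0$ decorrelate under large shifts of $\tau^+$, and also under large shifts of $\tau^-$. No rate of decay is required, and no relation between $\mathbf z_0$ and $m^\pm$ is assumed.

**Result 3.** *Suppose that $\mu^+=\mu^-=1$, or that the core is mixing. Then, in any one plane, $m^+$, $m^-$ and the pair $(\mathbf z_0^+,\mathbf z_0^-)$ are independent, and*

$$\langle G(\mathbf z)\rangle=\langle(m^+)^p\rangle\,\langle(m^-)^q\rangle\,\langle G(\mathbf z_0)\rangle_0 \tag{13}$$

*whenever the averages on the right exist.*

If $\mu^\pm=1$, then $m^\pm$ are constants and Eq. (12) suffices. For a mixing core we use a standard Cauchy–Schwarz argument for commuting transformations (see, e.g., Host [17]).

1. Let $H$ be a bounded real function of $\mathbf z_0$ with $\langle H\rangle_0=0$, and let $X^\pm$ be bounded real ray variables. Since $X^-$ is invariant under $T_h$,
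$$\langle HX^+X^-\rangle_0=\Big\langle X^-\,\frac1S\int_0^S(HX^+)\circ T_h\,dh\Big\rangle_0 .$$

2. The Cauchy–Schwarz inequality gives
$$\langle HX^+X^-\rangle_0^2\le\frac{\langle(X^-)^2\rangle_0}{S^2}\int_0^S\!\!\int_0^Sc(h-h')\,dh\,dh',$$
where
$$c(h)=\big\langle(H\cdot H\circ T_h)\,(X^+\cdot X^+\circ T_h)\big\rangle_0 .$$

3. The second factor in $c(h)$ is a $+$ ray variable, so the first may be replaced by its $+$ ray average. By mixing in $\tau^-$, that average is the number $\langle H\cdot H\circ T_h\rangle_0$. By mixing in $\tau^+$, this number tends to zero as $|h|\to\infty$. Letting $S\to\infty$, we obtain $\langle HX^+X^-\rangle_0=0$.

4. Thus, under $P_0$, the field $\mathbf z_0$ is independent of the pair $(m^+,m^-)$. The density $dP/dP_0$ depends only on that pair. Hence the independence persists under $P$, and $\mathbf z_0$ has the same law under both measures. Result 1(b) makes $m^+$ and $m^-$ independent of each other, and Eq. (13) follows.

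From Eq. (10),

$$\langle(m^\pm)^2\rangle=\Pi^\pm/a^\mp=\mu^\pm(a^\pm)^2 .$$

Equation (13) with $(p,q)=(2,0)$ or $(0,2)$ is therefore Eq. (2).

### C. Every distribution of ray fluxes occurs

**Result 4.** *Take any steady state with unit ray fluxes, and any probability laws $\lambda^\pm$ on $(0,\infty)$ with finite means. There is a cascade with this core field whose ray fluxes have the laws $\lambda^\pm$, and which satisfies Eq. (13).*

1. Adjoin to the state two independent uniform phases $\varphi^\pm$, which the shifts send to $\varphi^\pm+\gamma\tau^\pm$. The extended action is ergodic unless some nonzero $(\gamma j,\gamma l)$, with $j,l$ integers, is an eigenfrequency of the given action. This excludes only countably many $\gamma$, and we choose another value. The ray fluxes remain equal to one.

2. Compute $a^\pm$ from $\lambda^\pm$ by Eq. (10). Choose functions $e^\pm(\varphi^\pm)$ whose laws are proportional to $\sqrt e\,\lambda^\pm(de)$, and put $m^\pm=(e^\pm/a^\mp)^{1/2}$. Then $\langle1/m^\pm\rangle_0=1/a^\pm$.

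3. Apply steps 1–3 of Section IV A with the ray variables $1/m^\pm$. The new fields are $m^\pm\mathbf z_0^\pm$. The new measure $a^+a^-P_0/(m^+m^-)$ is a product measure, under which $e^\pm$ has the law $\lambda^\pm$. By Eq. (11), the new ray fluxes are $(m^\pm)^2a^\mp=e^\pm$, as required.

## V. Spectra and Energy Transfers at Arbitrary Cross Helicity

We now consider cascades that satisfy Eq. (13), and assume that the moments used are finite. Write $\zeta=\Pi^+/\Pi^-$ and $\Pi=(\Pi^++\Pi^-)/2$.

### A. Arbitrary ray fluxes

1. *Kolmogorov's constants.* If the core has $E_0^\pm=K_0k^{-5/3}$ in some range, then Eq. (1) holds there with
$$K^\pm=K_0\frac{(\mu^\mp)^{2/3}}{(\mu^\pm)^{1/3}},\qquad K^\pm(K^\mp)^2=\mu^\pm K_0^3\ge K_0^3. \tag{14}$$
By Result 4, every pair $(K^+,K^-)$ obeying these inequalities is attained. For uniform ray fluxes, $K^+=K^-=K_0$ at every $\sigma_c$. If the core instead has Boldyrev's index $3/2$ [18], so does the cascade.

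2. *Energy ratio.* For a mirror-symmetric core, at every $k$,
$$\frac{E^+(k)}{E^-(k)}=\zeta^2\,\frac{\mu^-}{\mu^+}. \tag{15}$$

3. *Residual energy.* The difference $E^u-E^b$ of kinetic and magnetic energy has degrees $(1,1)$, so it is multiplied by $a^+a^-$. For a mirror-symmetric core, $\sigma_r=(E^u-E^b)/(E^u+E^b)$ obeys
$$\sigma_r(k)=\sigma_{r0}(k)\left(\frac{1-\sigma_c^2}{\mu^+\mu^-}\right)^{1/2}. \tag{16}$$

4. *Shell-to-shell transfers.* The transfer of $\mathbf z^\pm$ energy between two shells is multiplied by $\langle(m^\pm)^2\rangle a^\mp=\Pi^\pm$. Hence the normalized transfers, and with them the degree of locality, are exactly those of the core.

### B. Uniform ray fluxes

Let $\mu^\pm=1$ and let the core be mirror symmetric. Then $a^+/a^-=\zeta$ and $\sigma_c=(\zeta^2-1)/(\zeta^2+1)$.

1. *Kinetic and magnetic fluxes.* The four fluxes computed in [2] for $\sigma_c=0$ are
$$\Pi^{u<}_{u>}=\langle\Phi(\mathbf u|\mathbf u|\mathbf u)\rangle,\qquad \Pi^{b<}_{b>}=\langle\Phi(\mathbf b|\mathbf b|\mathbf u)\rangle,$$
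$$\Pi^{u<}_{b>}=-\langle\Phi(\mathbf b|\mathbf u|\mathbf b)\rangle,\qquad \Pi^{b<}_{u>}=-\langle\Phi(\mathbf u|\mathbf b|\mathbf b)\rangle .$$
In Elsässer variables each is one eighth of a signed sum of eight terms, and mirror-image terms carry the same sign. The three mirror pairs containing both fields are multiplied by $\Pi$.

   The remaining pair consists of $\Phi(\mathbf z^+|\mathbf z^+|\mathbf z^+)$ and its mirror image. It is multiplied by
$$\tfrac12[(a^+)^3+(a^-)^3]=\Pi(\zeta+\zeta^{-1}-1).$$
This pair enters the first two fluxes with a plus sign and the last two with a minus sign. Its mean in the core is $2\Delta$, where
$$\Delta=\big(\Pi^{u<}_{u>}+\Pi^{b<}_{b>}-\Pi^{u<}_{b>}-\Pi^{b<}_{u>}\big)_0 .$$
Using $\zeta+\zeta^{-1}=2/\sqrt{1-\sigma_c^2}$, we obtain
$$\frac{\Pi^{X<}_{Y>}}{\Pi}=\big(\Pi^{X<}_{Y>}\big)_0\pm\frac\Delta2\left(\frac1{\sqrt{1-\sigma_c^2}}-1\right), \tag{17}$$
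with the upper sign for $X=Y$. Thus the four balanced fluxes determine the four fluxes at every cross helicity.

2. *Renormalized viscosities.* Define $\nu_{\alpha\beta}$ by the least-squares fit of $-k^2\sum_\beta\nu_{\alpha\beta}\mathbf z^\beta(\mathbf k)$ to the part of the nonlinear term for $\mathbf z^\alpha(\mathbf k)$ that involves modes above a cutoff. That term is multiplied by $a^+a^-$, and $\mathbf z^\pm$ by $a^\pm$. Whenever the fit is unique, we therefore have
$$\hat\nu=a^+\begin{pmatrix}\sqrt r\,\nu_1&\nu_2\\ \sqrt r\,\nu_2&\nu_1\end{pmatrix},\qquad r=\frac{E^-}{E^+}, \tag{18}$$
where $\nu_{1,2}$ belong to the core. The isotropic one-loop matrix of [2] has the same column structure, but with $r$ in place of $\sqrt r$.

3. *Drift of the turbulent pattern.* A line at rest in the core, $\tau^+-\tau^-=\text{const}$, moves along the mean field with velocity
$$U=-B_0\,\frac{\Pi^+-\Pi^-}{\Pi^++\Pi^-}. \tag{19}$$
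For large $\zeta$, the patterns of both fields travel with the stronger wave. Such co-propagation was seen numerically by Lugones et al. [19]. Moreover, the correlation time of $\mathbf z^-$ along $+$ rays is exactly $\zeta$ times that of $\mathbf z^+$ along $-$ rays. This is the long coherence time for which Lithwick et al. [3] argued heuristically.

### C. Comparison with phenomenological models

By Eq. (15) and Result 4, a single mirror-symmetric core produces exact cascades obeying each of the proposed amplitude laws.

| Theory | Proposed law | Realized when |
|---|---|---|
| Marsch [1]; Lithwick et al. [3] | $E^+/E^-=\zeta^2$ | $\mu^+=\mu^-$ |
| Perez and Boldyrev [4] | $E^+/E^-=\zeta$ | $\mu^+/\mu^-=\zeta$ |
| Verma [2], $\sigma_c\to1$ | $\zeta$ fixed, $K^+\propto r^{-2/3}$, $K^-\propto r^{1/3}$ | $\mu^+$ fixed, $\mu^-\propto1/r$ |

Hence *no relation between $E^+/E^-$ and $\Pi^+/\Pi^-$ is valid for all cascades.* For uniform ray fluxes and a mirror-symmetric core, only the first law is possible. Unequal indices, as in [6, 7], require a core with unequal indices. They must then reflect an asymmetry that survives when the fluxes are made equal, such as unequal dissipation.

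## VI. Finite Viscosity and the Full MHD Equations

### A. Matched Reynolds numbers

Let $\mathbf F^\pm=\nu^\pm\nabla_\perp^2\mathbf z^\pm+\mathbf f^\pm$. For constant $m^\pm=a^\pm$, Eq. (5) maps a flow with viscosity $\nu_0$ to one with

$$\nu^\pm=a^\mp\nu_0,\qquad \mathbf f^\pm=a^+a^-\,\mathbf f_0^\pm(a^+s^+,a^-s^-). \tag{20}$$

The two Reynolds numbers, proportional to $a^\mp/\nu^\pm$, are then equal.

The Appendix constructs a mirror-symmetric stationary solution for every $\nu_0>0$ and every perpendicular spectral truncation. Its image satisfies

$$E^+(k)=(a^+/a^-)^2E^-(k),\qquad \Pi^+(k_0)=(a^+/a^-)\Pi^-(k_0)$$

at all wavenumbers. These solutions obey the quadratic law at any cross helicity, with no universality hypothesis.

### B. Equal viscosity and resistivity in three dimensions

The $\mu^\pm$ factors require neither modified dissipation nor the reduced equations. Consider a periodic box of parallel length $B_0\Lambda$. With $y=x_\parallel/B_0$ and $\nabla=(\nabla_\perp,B_0^{-1}\partial_y)$, incompressible MHD with viscosity and resistivity $\nu>0$ reads

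$$(\partial_t\mp\partial_y)\mathbf w^\pm+\mathbf w^\mp\cdot\nabla\mathbf w^\pm=-\nabla p+\nu\nabla^2\mathbf w^\pm+\mathbf g^\pm,\qquad\nabla\cdot\mathbf w^\pm=0. \tag{21}$$

Let $\mathbf Z^\pm$ be any solution of Eq. (3) with $\mathbf F^\pm=\nu\nabla_\perp^2\mathbf Z^\pm+\mathbf f^\pm$; the case $\mathbf f^\pm=0$ is allowed. Assume that it is $\Lambda$-periodic in $y$, and bounded with all derivatives for $0\le t<T_*$, where $1<T_*\le\infty$. Its Reynolds number is arbitrary.

Given $\mu^\pm\ge1$, choose positive trigonometric polynomials $M^\pm$ with mean $1$ and mean square $\mu^\pm$. A convex combination of $1$ and a Fejér kernel will do. Let $n$ be the smallest multiple of $2\pi/\Lambda$ above $B_0^{1/2}$, and put $m^\pm=M^\pm(n(t\pm y))$.

Below, spectra, fluxes and dissipation rates $D^\pm$ are averaged over the box and over $0<t<T$. For a weak solution, the flux is defined by the energy balance of the modes with $|\mathbf k|\le k_0$.

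**Result 5.** *(a) As $B_0\to\infty$, Eq. (21) has a smooth solution with force $\mathbf g^\pm=m^\pm\mathbf f^\pm+O(B_0^{-1/2})$ for which*

$$\big(E^\pm(k),\ \Pi^\pm(k_0),\ D^\pm\big)=\mu^\pm\big(E_Z^\pm(k),\ \Pi_Z^\pm(k_0),\ D_Z^\pm\big)+O(B_0^{-1/2}), \tag{22}$$

*uniformly for $1\le T<T_*$.*

*(b) For fixed $T\in[1,T_*)$, Eq. (22) holds for every Leray–Hopf solution with force exactly $m^\pm\mathbf f^\pm$ and initial data $m^\pm\mathbf Z^\pm|_{t=0}$.*

The error constants may depend on $\mathbf Z$, $\nu$, $M^\pm$ and the wavenumbers, and in (b) on $T$.

1. *Corrected fields.* Write $\mathbf R^\pm=\mathbf N(\mathbf Z^\mp,\mathbf Z^\pm)=\mathbf Z^\mp\cdot\nabla_\perp\mathbf Z^\pm+\nabla_\perp q$. The pressure $q$ is the same for both signs, since $-\nabla_\perp^2q=\partial_iZ_j^+\partial_jZ_i^-$. Let $Q^\pm$ be a periodic primitive of $M^\pm-1$, and define
$$\mathbf W^\pm=m^\pm\left[\mathbf Z^\pm-\frac{Q^\mp(n(t\mp y))}{2n}\,\mathbf R^\pm\right],\qquad p=m^+m^-q .$$
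These fields are perpendicular and solenoidal.

2. *Residual.* The operator $\partial_t\mp\partial_y$ annihilates $m^\pm$ and sends $Q^\mp$ to $2n(m^\mp-1)$. Hence
$$(\partial_t\mp\partial_y)\mathbf W^\pm=-m^+m^-\mathbf R^\pm+m^\pm(\nu\nabla_\perp^2\mathbf Z^\pm+\mathbf f^\pm)+O(1/n),$$
$$\mathbf W^\mp\cdot\nabla\mathbf W^\pm+\nabla_\perp p=m^+m^-\mathbf R^\pm+O(1/n).$$
The parallel pressure gradient is $O(n/B_0)$, and the parallel viscous term is $O(n^2/B_0^2)$. Thus $\mathbf W^\pm$ solves Eq. (21) with $\mathbf g^\pm=m^\pm\mathbf f^\pm+\boldsymbol\rho^\pm$, where $\boldsymbol\rho^\pm=O(B_0^{-1/2})$ uniformly in space and time. The gradients $\nabla\mathbf W^\pm$ are uniformly bounded.

3. *Averaging.* To leading order, the energy and dissipation densities carry the factor $(m^\pm)^2$, and the flux density carries $(m^\pm)^2m^\mp$. Each factor equals $\mu^\pm$ plus finitely many harmonics
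$$\exp\{in[(j+l)t+(j-l)y]\},\qquad (j,l)\ne(0,0).$$
Integrate by parts in $y$ if $j\ne l$, and in $t$ if $j=l$. Each harmonic contributes $O(1/n)$, uniformly for $T\ge1$. This proves (a).

4. *Removal of the residual force.* Let $\mathbf v^\pm=\mathbf w^\pm-\mathbf W^\pm$, and now average norms over the whole box. Combine the energy inequality for $\mathbf w$, its weak equation tested with $\mathbf W$, and the smooth equation for $\mathbf W$. This gives the usual weak–strong inequality
$$\sum_\pm\left[\frac{\|\mathbf v^\pm(t)\|^2}2+\nu\int_0^t\|\nabla\mathbf v^\pm\|^2\right]\le\sum_\pm\left[\frac{\|\mathbf v^\pm(0)\|^2}2-\int_0^t(\mathbf v^\pm,\mathbf v^\mp\cdot\nabla\mathbf W^\pm+\boldsymbol\rho^\pm)\right].$$
Since $\mathbf v^\pm(0)=O(1/n)$, Gronwall's lemma bounds the left side by $C_T/B_0$. The spectra, injection rates and dissipation rates of $\mathbf w$ and $\mathbf W$ therefore differ by $O(B_0^{-1/2})$. By the energy balance, so do the fluxes. This proves (b).

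Equation (22) multiplies the constants of Eq. (1) by $(\mu^\mp)^{2/3}(\mu^\pm)^{-1/3}$, exactly as in Eq. (14). If $\mathbf Z$ is mirror symmetric, then $E^+(k)/E^-(k)\to\mu^+/\mu^-$ at every excited wavenumber, including the dissipation range. Hence *pinning is not a necessary property of the viscous MHD equations.*

## VII. Conclusions and Future Directions

In reduced MHD, unequal fluxes can be removed from any steady cascade by stretching the Alfvén characteristics. For uniform ray fluxes or a mixing core, the perpendicular statistics then follow from the core and the distributions of the two ray fluxes. This gives formulas for spectra, transfers and renormalized viscosities at every cross helicity, with no perturbative expansion.

The mean fluxes alone do not fix the spectra; the half-order moments $\langle\sqrt{\epsilon^\pm}\rangle$ are also needed. This recalls Landau's remark that fluctuations of the cascade rate alter Kolmogorov's constant. Here the correction is exact, and for $\mu^+=\mu^-=\mu$ it raises the constant by $\mu^{1/3}$.

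The following questions remain open:

1. An imbalanced flow with equal viscosity and resistivity generally has a core with unequal diffusivities. Whether the inertial range of that core becomes mirror symmetric at large Reynolds number is not settled here.
2. The spectral index and the intermittency exponents of the core have still to be derived.
3. The numbers $\mu^\pm$ and the drift (19) can be measured by averaging along characteristics. Such measurements would test Eqs. (15)–(18).
4. The symmetry (5) relies on anisotropy. Our results do not cover isotropic turbulence with $B_0=0$.

## Appendix: Stationary Solutions of the Truncated Equations

Keep the modes $0<|\mathbf k|\le k_{\max}$, and project $\mathbf N$ onto them. Let $\mathbf f_0^\pm$ be a nonzero random force that is stationary in $(s^+,s^-)$ and mirror symmetric. Assume that it and its first derivatives are continuous and bounded by a fixed constant. Solve Eq. (4) with viscosity $\nu_0$ from zero data at $t=0$.

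Since $(\mathbf z,\mathbf N(\mathbf a,\mathbf z))=0$, integration along rays gives $\|\mathbf z^\pm\|\le\sup\|\mathbf f_0^\pm\|/\nu_0$. The solution is therefore global, and Eq. (4) bounds $\partial\mathbf z^\pm/\partial s^\mp$. The other derivative, $\partial\mathbf z^\pm/\partial s^\pm$, obeys the same damped linear equation along rays, with bounded initial values and the bounded source

$$\frac{\partial\mathbf f_0^\pm}{\partial s^\pm}-\mathbf N\!\left(\frac{\partial\mathbf z^\mp}{\partial s^\pm},\mathbf z^\pm\right).$$

It is therefore bounded too.

By the Arzelà–Ascoli theorem, the time-averaged joint laws of $(\mathbf z,\mathbf f_0)$ are tight for locally uniform convergence. Any limit is a stationary solution that is homogeneous in $x_\parallel$ and mirror symmetric. Its dissipation rates are equal by symmetry, and positive because $\mathbf z^\pm=0$ would force $\mathbf f_0^\pm=0$. Ergodicity is not needed for the constant stretching in Eq. (20).
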